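# A complete Dirac–Hamilton–Jacobi theorem and its optimal dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leok, Ohsawa and Sosa proved a Hamilton–Jacobi theorem for possibly degenerate Lagrangians with a constraint distribution $\Delta$. We extend it to solutions carried by submanifolds. For every Lagrangian, the extended theorem locally reaches every smooth motion with nonzero velocity. If the Lagrangian is convex along $\Delta$, and $\Delta$ has rank $k\ge2$ and corank $m$, there are always local complete families of solutions with carriers of dimension $m+2$. Wherever $\Delta$ is nonintegrable this is optimal: after adding a generic potential, no $C^1$ solution has a larger carrier. Consequently the original equations are locally solvable for all potentials exactly when $k\le2$ or $\Delta$ is integrable. For Chaplygin systems with $k\ge3$ and a generic invariant potential, the reduced equations are solvable exactly where the system is locally $\phi$-simple.

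## 1. Introduction

### 1.1 Setting

Let $Q$ be a second countable $n$-manifold and $L:TQ\to\mathbb R$ a smooth function. Let $\Delta\subset TQ$ be a distribution of rank $k\geq 1$ and corank $m=n-k$. Locally its annihilator $\Delta^\circ$ has a frame $\varepsilon^1,\dots,\varepsilon^m$. Repeated indices are summed.

A *motion* is a $C^2$ curve $q(t)$ such that
$$\dot q\in\Delta,\qquad \lambda:=\tfrac{d}{dt}L_v-L_q\in\Delta^\circ .$$
Equivalently, $(q,\dot q,L_v)$ solves the Lagrange–Dirac equations. We call $\lambda$ the *reaction*. On $TQ\oplus T^*Q$ put
$$\mathcal E=p\cdot v-L(q,v),\qquad \mathcal K=\{v\in\Delta,\ p=L_v(q,v)\}.$$

The main theorem of Leok, Ohsawa and Sosa [1, Theorem IV.1] is the following.

> Let $\Upsilon=X\oplus\gamma$ be a section of $\mathcal K$ with $d\gamma|_\Delta=0$. The integral curves of $X$ are motions if and only if $d(\mathcal E\circ\Upsilon)\in\Delta^\circ$.

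To use it one must solve
$$\Upsilon\in\mathcal K,\qquad d\gamma|_\Delta=0,\qquad d(\mathcal E\circ\Upsilon)\in\Delta^\circ. \tag{HJ}$$

### 1.2 Previous results

For regular Lagrangians the theorem is due to Iglesias-Ponte, de León and Martín de Diego [2] and Ohsawa and Bloch [3]. There are versions for Lie algebroids [4], almost Poisson manifolds [5] and implicit differential systems [6]; see also [7, 8]. For $\Delta=TQ$ and almost regular $L$, de León, Marrero, Martín de Diego and Vaquero [9] take $\gamma$ closed and impose the energy equation only along the projected final constraint manifold. These theorems describe what a given solution does.

For regular $L$, Cariñena et al. [10] drop the condition $d\gamma|_\Delta=0$. The energy equation is then replaced by the full equation expressing invariance of the graph of $X$. Grillo and Padrón [11] proved local existence of complete solutions of such invariance equations. Grillo [12] proved existence of isotropic complete solutions for Hamiltonian systems.

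For (HJ) itself, Ohsawa, Fernandez, Bloch and Zenkov [13] construct solutions for Chaplygin systems satisfying a sufficient condition for Hamiltonization. The limitations of the older ansatz $\gamma=dW+\mu_a\varepsilon^a$ are classical; see the discussion in [14]. To my knowledge, it has not been determined for which distributions (HJ) is solvable, or how much of it can be retained when it is not.

### 1.3 New results

**Definition.** Let $S\subset Q$ be a nonempty embedded submanifold. A *field carried by $S$* is a section $\Upsilon=X\oplus\gamma$ of $TQ\oplus T^*Q$, defined near $S$, such that $\Upsilon\in\mathcal K$ and $X\in TS$ at the points of $S$. It is a *solution* if (HJ) holds at the points of $S$. It is *full* if $S$ is open. Unless stated otherwise, $S$ and $\Upsilon$ are of class $C^1$.

The conditions in (HJ) are still tested on all of $\Delta_q$, for $q\in S$. Full solutions are exactly the local solutions in the sense of [1].

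**Theorem A (extension and converse).** *Let $L$ and $\Delta$ be arbitrary.*

*(a) Let $\Upsilon$ be a field carried by $S$, with $d\gamma|_\Delta=0$ on $S$. The integral curves of $X$ in $S$ are motions if and only if $d(\mathcal E\circ\Upsilon)\in\Delta^\circ$ on $S$.*

*(b) Let $S$ be smooth, with $\Delta_S:=TS\cap\Delta$ of constant rank. Let $X_0$ be a smooth vector field on $S$ whose integral curves are motions. Put $\gamma_0=L_v\circ X_0$ and $\gamma_S=\gamma_0|_{TS}$. Then $X_0\oplus\gamma_0$ extends to a smooth solution carried by $S$ if and only if $d\gamma_S|_{\Delta_S}=0$.*

*(c) The condition in (b) holds if $\operatorname{rank}\Delta_S\le2$, $X_0$ has no zeros, and the energy is constant on $S$. In particular, every smooth motion comes from a solution near each time at which $\dot q\ne0$.*

The case $S=Q$ of (a) is the theorem of [1].

Call $L$ *$\Delta$-convex* if, at every $v\in\Delta_q$, the fibre Hessian $L_{vv}$ is positive definite on $\Delta_q$. The Hessian may be degenerate or indefinite on $T_qQ$. This class contains the weakly degenerate systems of [1], and no symmetry is required.

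**Theorem B (existence).** *Let $L$ be $\Delta$-convex and $k\ge2$.*

*(a) Let $\Sigma$ be a smooth $(m+1)$-dimensional submanifold transverse to $\Delta$. Let $X_0$ be a smooth section of $\Delta|_\Sigma$ of constant energy, nowhere tangent to $\Sigma$. Near each point of $\Sigma$ there is a smooth solution with $(m+2)$-dimensional carrier $S\supset\Sigma$ and $X|_\Sigma=X_0$. The germs of $S$ and $\Upsilon|_S$ are unique.*

*(b) Every nonzero $v_0\in\Delta$ has a neighbourhood in $\Delta$ foliated by the graphs $X(S)$ of a $(2k-2)$-parameter family of such solutions.*

Let $Q^\circ$ be the open set where some $d\varepsilon^a|_\Delta$ is nonzero. It is empty exactly when $\Delta$ is integrable. A property holds for *generic* $V$ if it holds on a residual subset of $C^\infty(Q)$, in the compact-open $C^\infty$ topology.

The principal result is that the dimension in Theorem B cannot be increased.

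**Theorem C (optimality).** *Let $L$ be any $\Delta$-convex Lagrangian. For generic $V$, every $C^1$ solution for $L-V$ with carrier $S\subset Q^\circ$ satisfies $\dim S\le m+2$.*

**Corollary D (exact range of the original theorem).**

*(a) Let $L$ be $\Delta$-convex. If $k\le2$ or $\Delta$ is integrable, every nonzero $v_0\in\Delta$ lies on the graph of a smooth local full solution.*

*(b) Let $k\ge3$. Suppose that $L$ is $\Delta$-convex, or that $L=\frac12g(v,v)-V_0(q)$ with $g$ any positive semidefinite tensor. For generic $V$, the system (HJ) for $L-V$ has no $C^1$ solution on any nonempty open subset of $Q^\circ$.*

Thus, for nonintegrable constraints of rank at least three, the theorems of [1, 2, 3] generically produce no motion at all. Theorems A and B keep the same equations, reach every nonzero admissible velocity, and do so in the largest dimension that is always available.

Section 6 proves the corresponding dichotomy for Chaplygin systems (Theorem E), a converse to the construction in [13]. Section 7 gives an obstruction valid for every Lagrangian, and an explicit example. The existence statements are local and use the flow; they do not assert integrability by quadratures.

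## 2. Proof of Theorem A

Let $\Upsilon$ be a field carried by $S$. The integral curves of $X$ starting in $S$ stay in $S$ for a locally uniform time. Indeed, Peano's theorem gives integral curves inside $S$, and integral curves of the $C^1$ field $X$ are unique.

At a point of $S$ we have $\gamma=L_v(q,X)$. The derivatives of $X$ therefore cancel in $d(\mathcal E\circ\Upsilon)$, and
$$d(\mathcal E\circ\Upsilon)=(X^i\partial_j\gamma_i-L_{q^j})\,dq^j,\qquad 
i_Xd\gamma=X^i(\partial_i\gamma_j-\partial_j\gamma_i)\,dq^j .$$
Along an integral curve in $S$ we have $X^i\partial_i\gamma_j=\frac d{dt}L_{v^j}$. Adding the two formulas gives
$$i_Xd\gamma+d(\mathcal E\circ\Upsilon)=\tfrac d{dt}L_v-L_q\qquad\text{on }S. \tag{1}$$
This is the computation of [1, 10]; it needs $\Upsilon\in\mathcal K$ only on $S$. Since $X\in\Delta$ on $S$, part (a) follows.

**(b)** Necessity follows by pulling $d\gamma$ back to $S$.

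For sufficiency, take any smooth extensions $X$ of $X_0$ and $\gamma_1$ of $\gamma_0$. Let $\rho^\mu$ be local defining functions of $S$. Along $S$, the forms $d\rho^\mu|_\Delta$ span the annihilator of $\Delta_S$ in $\Delta^*$, which has constant rank. The two-form $d\gamma_1|_\Delta$ vanishes on $\Delta_S$. Hence there are smooth local one-forms $\beta_\mu$ with
$$d\gamma_1|_\Delta=(d\rho^\mu\wedge\beta_\mu)|_\Delta\qquad\text{on }S.$$
The form $\gamma=\gamma_1-\rho^\mu\beta_\mu$ equals $\gamma_0$ on $S$ and satisfies $d\gamma|_\Delta=0$ there.

Patch these local forms with a partition of unity $\chi_j$ on a neighbourhood of $S$. The extra term in the differential along $S$ is $\sum_jd\chi_j\wedge\gamma_0=0$. By (a), the resulting field is a solution.

**(c)** Apply (1) to any extension and evaluate on $w\in\Delta_S$. This gives $d\gamma_S(X_0,w)=0$. A two-form on a space of dimension at most two vanishes if its kernel is nonzero. For the last assertion, take $S$ to be a short arc of the motion; then $d\gamma_S=0$ because $\dim S=1$. ∎

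**Lagrangians linear in the velocity.** Their treatment is listed as future work in [1]. Let $L=\alpha(v)-h(q)$, with $d\alpha$ symplectic and $\Delta=TQ$. The motions satisfy $i_{\dot q}d\alpha=-dh$. There is no full solution, since it would have $\gamma=\alpha$ and $d\gamma=0$.

However, *a connected smooth Lagrangian submanifold $S$ of $(Q,d\alpha)$ carries a solution if and only if $h|_S$ is constant.* Necessity holds because $\mathcal E\circ\Upsilon=h$ on $S$. Conversely, if $h|_S$ is constant, the Hamiltonian vector field is tangent to $S$. The form $\gamma_S=\alpha|_{TS}$ is closed, so (b) applies. For $\alpha=p\,dx$ and $S=\{p=dW(x)\}$, we recover the classical equation $h(x,dW)=E$.

## 3. Convex Lagrangians and the proof of Theorem B

Let $L$ be $\Delta$-convex. Write $M$ for the total space of $\Delta$ and $\tau:M\to Q$ for the projection. We use the same letters for forms on $Q$ and their pullbacks to $M$.

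At $(q,v)\in M$ put $g=L_{vv}$. Then $T_qQ=\Delta_q\oplus\Delta^\perp$, where $\Delta^\perp$ is the $g$-orthogonal space of $\Delta_q$. Let $\Pi$ be the projection onto $\Delta^\perp$, and let $T_a$ be the basis of $\Delta^\perp$ dual to the $\varepsilon^a$. For a covector $\xi$, define $\xi^\sharp\in\Delta_q$ by $g(\xi^\sharp,\cdot)=\xi$ on $\Delta_q$. Thus
$$g(\xi^\sharp,u)=\xi(u-\Pi u)\qquad(u\in T_qQ). \tag{2}$$
For $u,w\in\Delta_q$ put
$$R(u,w)=d\varepsilon^a(u,w)\,T_a\in\Delta^\perp .$$

The accelerations compatible with the constraint form an affine space over $\Delta_q$. Changing the acceleration by $w\in\Delta_q$ changes $\frac d{dt}L_v-L_q$ by $g(w,\cdot)$. So exactly one acceleration gives $\lambda\in\Delta^\circ$. The motions are therefore the projected integral curves of a smooth vector field $\Gamma$ on $M$. Denote its flow by $\Phi_t$.

For the Lagrangian $L-V$, write $\lambda=\lambda_a\varepsilon^a$. The same argument and (2) give
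$$\Gamma=\Gamma_0-(dV^\sharp)^\uparrow,\qquad \lambda_a=\lambda_{0,a}+dV(T_a). \tag{3}$$
Here $\uparrow$ denotes the vertical lift, and $\Gamma_0$, $\lambda_{0,a}$ do not depend on $V$.

On $M$ let $\theta=L_{v^i}dq^i$ and $\omega=d\theta$; these do not depend on $V$. Let $E$ be the energy. The definition of $\lambda$ says that $\mathcal L_\Gamma\theta=\lambda+d(L-V)$. By Cartan's formula, $i_\Gamma\omega+dE=\lambda$. Hence $E$ is conserved, and
$$\mathcal L_\Gamma\omega=d(\lambda_a\varepsilon^a),\qquad 
\mathcal L_\Gamma\varepsilon^a=i_\Gamma d\varepsilon^a,\qquad 
\omega(w^\uparrow,Y)=g(w,T\tau\,Y). \tag{4}$$
The second identity uses $\varepsilon^a(\Gamma)=0$. The third is immediate in coordinates.

**Proof of Theorem B.** (a) Since $X_0$ is not tangent to $\Sigma$, the map $(t,s)\mapsto\tau\Phi_t(X_0(s))$ is locally an embedding near $t=0$. Its image $S$ has dimension $m+2$ and is transverse to $\Delta$. So $\Delta_S$ has rank $2$. The motions filling $S$ have nonzero velocity and a common energy, and Theorem A(b),(c) give a solution.

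By Theorem A(a), any other carrier with the same data contains these motions. If it has dimension $m+2$, it therefore has the same germ as $S$, with the same $\Upsilon|_S$.

(b) Choose coordinates $(s,x,y)\in\mathbb R\times\mathbb R^{m+1}\times\mathbb R^{k-2}$ centred at $q_0=\tau(v_0)$ such that
$$v_0=\partial_s,\qquad \Delta_{q_0}=\operatorname{span}(\partial_s,\partial_{x^1},\partial_y).$$
Since $dE(v_0^\uparrow)=g(v_0,v_0)>0$, there are fibre coordinates $(E,w_1,\dots,w_{k-1})$ near $v_0$. On the hypersurface $\{s=0\}\subset M$, fix the $2k-2$ quantities $(y,E,w)$ and let $x$ vary. This gives data as in (a), and these data foliate the hypersurface near $v_0$. Since $\Gamma$ is transverse to the hypersurface, their flow-outs foliate a neighbourhood of $v_0$. ∎

## 4. A genericity lemma

The idea is to differentiate an identity along a trajectory until there are more conditions than initial data. This use of transversality is familiar from control theory [15, 16]. Perturbing only the potential is genericity in the sense of Mañé [17].

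A *test system* over a chart $U\subset Q$ consists of the following smooth data:

- an open subset $B$ of a Euclidean space, with maps $q:B\to U$ and $v:B\to\mathbb R^n\setminus\{0\}$;
- an equation $\dot x=A(x,j^2V(q(x)))$ on $B$, with $dq(A)=v(x)$ identically;
- a function $f(x,j^1V)$.

Treat the derivatives $V_\alpha$ as independent variables. Differentiation along solutions is the operator
$$D=A\cdot\partial_x+\sum_{\alpha,i}v^iV_{\alpha+e_i}\,\partial/\partial V_\alpha .$$
The function $Df$ depends on $(x,j^2V)$. For a symmetric matrix $P$, let $\sigma(P)$ be the derivative of $Df$ with respect to the Hessian of $V$ in the direction $P$. We call the linear form $\sigma$ the *symbol* of the test system.

**Lemma 1.** *Fix a test system. For generic $V$, the symbol vanishes at every point of every solution arc on which $f\equiv0$.*

*Proof.* For a function $F(x,j^\ell V)$ with $\ell\ge2$, put
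$$s_F(\xi)=\sum_{|\alpha|=\ell}\frac{\partial F}{\partial V_\alpha}\,\xi^\alpha .$$
Since $A$ involves only $j^2V$, we have $s_{DF}(\xi)=(v\cdot\xi)\,s_F(\xi)$.

Take $F=Df$. Then $s_F(\xi)=\sigma(\xi\otimes\xi)$, so $s_F\ne0$ exactly when $\sigma\neq0$. At such points, $D^jF$ involves derivatives of $V$ of order at most $j+2$, and has nonzero gradient with respect to those of order exactly $j+2$. The differentials of $F,DF,D^2F,\dots$ are therefore independent there.

Let $N=\dim B$, and let $\mathcal J$ be the space of all tuples $(V_\alpha)_{|\alpha|\le N+2}$. The set
$$\mathcal Z=\{\sigma\ne0,\ F=DF=\dots=D^NF=0\}\subset B\times\mathcal J$$
is a submanifold of codimension $N+1$. If the conclusion fails for $V$, then $(x,j^{N+2}V(q(x)))\in\mathcal Z$ for some $x$.

Write $\mathcal Z$ as a countable union of compact sets $\mathcal Z_i$. The potentials whose jets avoid $\mathcal Z_i$ form an open set. It remains to show that this set is dense.

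Fix $V$, and let $\mathcal P$ be the space of polynomials of degree at most $N+2$ in the chart. The map
$$B\times\mathcal P\to B\times\mathcal J,\qquad (x,p)\mapsto\big(x,\,j^{N+2}(V+p)(q(x))\big)$$
is a diffeomorphism. The preimage of $\mathcal Z$ has dimension $\dim\mathcal P-1$, so its projection to $\mathcal P$ has measure zero. Choose $p$ arbitrarily small outside this projection. Let $\chi\in C_c^\infty(U)$ be a fixed function equal to $1$ near the image of $\mathcal Z_i$ in $U$. Then the jets of $V+\chi p$ avoid $\mathcal Z_i$. ∎

The lemma applies simultaneously to countably many test systems.

## 5. Proof of Theorem C and Corollary D

Cover $Q$ by countably many charts $U$ that carry frames $e_i$ of $\Delta$ and $\varepsilon^a$ of $\Delta^\circ$. We work over one such chart, on the part of $M$ where $v\ne0$. Capital letters denote tangent vectors to $M$, and the corresponding small letters denote their projections to $Q$.

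For a vector field $Y(t)$ along an orbit of $\Gamma$, let $\mathcal LY=\dot Y-(\partial\Gamma)Y$ be its Lie derivative, where $\partial\Gamma$ is the Jacobian matrix. A *Jacobi field* is a solution of $\mathcal LY=0$. For any form $\alpha$ on $M$,
$$\tfrac d{dt}\,\alpha(Y_1,\dots,Y_r)=(\mathcal L_\Gamma\alpha)(Y_1,\dots,Y_r)+\sum_i\alpha(Y_1,\dots,\mathcal LY_i,\dots,Y_r). \tag{5}$$

To compute symbols, change the Hessian of $V$ at $q$ by $P$, keeping $j^1V(q)$ fixed, and write $\delta$ for the resulting change. By (3), the rate of change of $(q,v)$ is unaffected, while
$$\delta\big(\tfrac d{dt}dV\big)=Pv,\qquad \delta\dot Y=-\big((Py)^\sharp\big)^\uparrow . \tag{6}$$
The second formula holds whenever $\mathcal LY$ is prescribed independently of $V$. Since $\delta\dot Y$ is vertical, $\delta\dot y=0$.

### 5.1 Three test systems

**Test 1.** The state is $(q,v)$, evolving by $\Gamma$. Fix a one-form $\zeta$ on $U$ and put $f=D(\zeta(v))$. By (3), $f$ equals $-\zeta(dV^\sharp)$ plus a function of the state. Hence
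$$\sigma(P)=-\zeta\big((Pv)^\sharp\big).$$
As $P$ varies, $(Pv)^\sharp$ ranges over $\Delta_q$. So for generic $V$:

**(G1)** If $\zeta(v)\equiv0$ along an arc of a motion with $v\neq0$, then $\zeta|_\Delta=0$ along that arc.

We use this for the forms $\zeta=d\varepsilon^a(\cdot,e_i)$.

**Test 2.** The state is $(q,v,Y)$, with $\mathcal LY=0$. Fix $a$ and put $f=D\big(d\varepsilon^a(v,y)\big)$. In the coordinates of $TQ$ we have $Y=(y,w)$ with $\dot y=w$. Therefore
$$f=d\varepsilon^a(\dot v,y)+d\varepsilon^a(v,w)+(\text{a function of }q,v,y),$$
where $\dot v$ is given by (3). This involves only $j^1V$, and (6) gives
$$\sigma(P)=-d\varepsilon^a\big((Pv)^\sharp,y\big)-d\varepsilon^a\big(v,(Py)^\sharp\big).$$

Suppose that $y\notin\mathbb Rv$ and $b:=(d\varepsilon^a(v,\cdot))^\sharp\ne0$. Since $g(b,v)=0$ and $g(v,v)>0$, we also have $b\notin\mathbb Rv$. Choose a covector $\xi$ with $\xi(v)=0$ and $\xi(y)\xi(b)\ne0$. Then
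$$\sigma(\xi\otimes\xi)=-\xi(y)\,g(b,\xi^\sharp)=-\xi(y)\,\xi(b)\ne0 .$$
So for generic $V$:

**(G2)** If a Jacobi field satisfies $d\varepsilon^a(v,y)\equiv0$ on an arc with $v\ne0$, then at each time either $y\in\mathbb Rv$ or $d\varepsilon^a(v,\cdot)|_\Delta=0$.

**Test 3.** Fix a nonempty $I\subset\{1,\dots,m\}$. The state is $(q,v,(J_b)_{b\in I},Y_1,Y_2)$, subject to the open condition that the matrix $(\varepsilon^a(J_b))_{a,b\in I}$ is invertible. For a tangent vector $Y$, let $Y'$ be the unique vector in $\operatorname{span}(J_b)$ with
$$\varepsilon^a(Y')=-d\varepsilon^a(v,y)\qquad(a\in I).$$
The equations are $\mathcal LJ_b=0$ and $\mathcal LY_i=Y_i'$. The function is
$$f=\lambda_a\,d\varepsilon^a(y_1,y_2)+\omega(Y_1',Y_2)+\omega(Y_1,Y_2'). \tag{7}$$
By (3) it involves only $j^1V$. We compute the symbol at states satisfying
$$y_i\in\Delta,\qquad \Pi y_i'=-R(v,y_i)\qquad(i=1,2). \tag{8}$$

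By (3) and (6), the first term of (7) contributes $P(v,R(y_1,y_2))$.

The coefficients of $Y_i'$ in the basis $J_b$ depend only on $(q,v)$ and on the projections of $J_b$ and $Y_i$. Their rates of change are therefore unaffected by $P$, and (6) holds for $Y_i'$ as well. By (4), (2) and (8), the second term of (7) contributes
$$\begin{aligned}
-g\big((Py_1')^\sharp,y_2\big)+g\big((Py_2)^\sharp,y_1'\big)
&=-P(y_1',y_2)+P(y_2,\,y_1'-\Pi y_1')\\
&=P\big(y_2,R(v,y_1)\big).
\end{aligned}$$
By antisymmetry, the third term contributes $-P(y_1,R(v,y_2))$. Thus
$$\sigma(P)=P\big(v,R(y_1,y_2)\big)+P\big(y_1,R(y_2,v)\big)+P\big(y_2,R(v,y_1)\big). \tag{9}$$

Suppose that $v,y_1,y_2$ are independent and $R(v,y_1)\ne0$. Choose $\xi$ with $\xi(v)=\xi(y_1)=0$ and $\xi(y_2)=1$. Choose $\eta\in\Delta^\circ$ with $\eta(R(v,y_1))=1$. Then $\sigma(\xi\otimes\eta+\eta\otimes\xi)=1$. So for generic $V$:

**(G3)** No solution arc of Test 3 with $f\equiv0$ contains a state at which (8) holds, $v,y_1,y_2$ are independent, and $R(v,y_1)\ne0$.

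Finally, a constant curve is a motion exactly when $\big(d(L|_{v=0})-dV\big)|_\Delta=0$ at that point. This is a condition of codimension $k$ on $j^1V$. By Thom's jet transversality theorem, for generic $V$:

**(G0)** The equilibria form a submanifold of dimension $m$, possibly empty.

### 5.2 Proof of Theorem C

Let $V$ satisfy (G0)–(G3) in all the chosen charts and for all choices of indices. Suppose that a solution has a carrier $S\subset Q^\circ$ with $\dim S\ge m+3$.

**Step 1: a space of Jacobi fields.** By Theorem A(a), the zeros of $X$ in $S$ are equilibria. By (G0) there is therefore a point $q_0\in S$ with $X(q_0)\neq0$. Let $\varphi_t$ be the flow of $X$, and put $q(t)=\varphi_t(q_0)$ for $t$ in a short interval.

On $S$ near $q_0$ we have $\Phi_t\circ X=X\circ\varphi_t$. Differentiating this along $S$ shows that
$$\mathcal W=\{\,t\mapsto TX(T\varphi_t\,u)\ :\ u\in T_{q_0}S\,\}$$
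is a space of Jacobi fields. They are smooth in $t$, since they solve a smooth linear equation. At each time, $\mathcal W$ projects isomorphically onto $T_{q(t)}S$.

Since $\gamma=L_v\circ X$ on $S$, we have $\omega(TXu_1,TXu_2)=d\gamma(u_1,u_2)$ for $u_1,u_2\in TS$. Consequently
$$\omega\big(K_1(t),K_2(t)\big)=0\quad\text{if }K_1,K_2\in\mathcal W\text{ project into }\Delta\text{ at time }t. \tag{10}$$
Also, $\dim(T_{q(t)}S\cap\Delta)\ge\dim S-m\ge3$.

**Step 2: shrinking the interval.** If all the functions $d\varepsilon^a(v,e_i)$ vanished identically, (G1) would give $d\varepsilon^a|_\Delta=0$ for every $a$. This is impossible in $Q^\circ$. Passing to a subinterval, we may assume that for some $a_0$
$$d\varepsilon^{a_0}(v,\cdot)|_\Delta\ne0\quad\text{at all times}. \tag{11}$$

Choose a time at which the rank of the map $\mathcal W\ni K\mapsto(\varepsilon^a(K(t)))_a\in\mathbb R^m$ is maximal, and shrink the interval around it. The rank is then constant. After shrinking again, there are a set $I$, whose size is this rank, and fields $J_b\in\mathcal W$ for $b\in I$, such that $(\varepsilon^a(J_b))_{a,b\in I}$ is invertible throughout. If $I$ is empty, put $Y'=0$ below.

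**Step 3: extending admissible vectors.** Fix a time $t_0$ and a vector $u\in T_{q(t_0)}S\cap\Delta$. Let $K\in\mathcal W$ project to $u$ at $t_0$. Put
$$Y(t)=K(t)-\sum_{b\in I}c_b(t)J_b(t),$$
where the $c_b$ are determined by $\varepsilon^a(Y)=0$ for $a\in I$. Then $y(t_0)=u$. Since the rank is $|I|$, we have $\varepsilon^a(Y)\equiv0$ for **all** $a$. So $y(t)\in T_{q(t)}S\cap\Delta$ at all times.

We have $\mathcal LY=-\sum\dot c_bJ_b$. Differentiating $\varepsilon^a(Y)=0$ by means of (4) and (5) gives $\varepsilon^a(\mathcal LY)=-d\varepsilon^a(v,y)$ for all $a$. Hence
$$\mathcal LY=Y',\qquad \Pi y'=-R(v,y). \tag{12}$$

**Step 4: two cases.** Suppose first that $R(v,u)=0$ for all times $t$ and all $u\in T_{q(t)}S\cap\Delta$. Apply Step 3 to a vector $u\notin\mathbb Rv$. Then $Y'\equiv0$, so $Y$ is a Jacobi field, and $d\varepsilon^{a_0}(v,y)\equiv0$. This contradicts (G2) and (11).

Otherwise there are a time $t_0$ and a vector $u_1\in T_{q(t_0)}S\cap\Delta$ with $R(v,u_1)\ne0$. In particular $u_1\notin\mathbb Rv$. The intersection has dimension at least three, so it contains a vector $u_2$ independent of $v$ and $u_1$. Let $Y_1,Y_2$ be the extensions of $u_1,u_2$ from Step 3. By (12), they give a solution of Test 3 satisfying (8).

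By (10), $\omega(Y_1,Y_2)\equiv0$. Since $\varepsilon^a(Y_i)=0$, formula (4) gives
$$(\mathcal L_\Gamma\omega)(Y_1,Y_2)=\lambda_a\,d\varepsilon^a(y_1,y_2).$$
By (5), the derivative of $\omega(Y_1,Y_2)$ is therefore the function (7). So $f\equiv0$, which contradicts (G3). ∎

### 5.3 Proof of Corollary D

**(a)** If $k=2$, then $m+2=n$ and Theorem B gives full solutions. If $k=1$, then $\Delta$ is integrable.

For integrable $\Delta$, choose coordinates $(x,y)$ with $\Delta=\operatorname{span}(\partial_x)$. The Lagrangian $L(x,y,\dot x,0)$ has a local Hamiltonian $H(x,p;y)$. At the momentum $p_0$ of $v_0$ we have $H_p=v_0\ne0$. The classical method of characteristics, with $y$ as a parameter, gives a smooth local function $W$ with
$$H(x,\partial_xW;y)=E(v_0),\qquad \partial_xW(q_0)=p_0 .$$
Put $X=H_p(x,\partial_xW;y)\cdot\partial_x$ and $\gamma=L_v\circ X$. Then $\gamma-dW\in\Delta^\circ$, so integrability gives $d\gamma|_\Delta=0$. The energy is constant by construction.

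**(b)** For $\Delta$-convex $L$ this is Theorem C, since $n\ge m+3$.

Now let $g$ be positive semidefinite. On a dense open set, $g|_\Delta$ has locally constant rank. There we can write locally $\Delta=\Delta_0\oplus\Delta_1$, where $\Delta_0$ is the null space of $g|_\Delta$. Semidefiniteness gives $g(\Delta_0,TQ)=0$.

Choose a positive semidefinite tensor $h$ that is positive definite on $\Delta_0$ and satisfies $h(\Delta_1,TQ)=0$. Then $g'=g+h$ is positive definite on $\Delta$. After shrinking the neighbourhood, extend $g'$ to $Q$ with this property by interpolating with a Riemannian metric.

Let $X\oplus\gamma$ be a full solution for $g$ in this neighbourhood, and let $X_1$ be the $\Delta_1$-component of $X$. Then
$$\gamma=g(X,\cdot)=g'(X_1,\cdot),\qquad g(X,X)=g'(X_1,X_1).$$
So $X_1\oplus\gamma$ is a full solution for $g'$, with the same potential. Countably many such neighbourhoods cover a dense open set. Apply Theorem C to each $g'$ and intersect the residual sets. ∎

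## 6. Chaplygin systems

Potentials invariant under a symmetry group of positive dimension are not generic in $C^\infty(Q)$, so the symmetric case needs its own statement.

Consider a Chaplygin system whose kinetic energy is positive definite on $\Delta$; it may be weakly degenerate. Its shape space $\bar Q$ has dimension $k$ and carries a Riemannian metric $\bar g$. The reduced Hamiltonian is $\bar H=\frac12\bar g^{-1}(p,p)+V$. The reduced equations of [1, Theorem V.2] are
$$\bar H\circ\bar\gamma=E,\qquad d\bar\gamma+\bar\gamma^*\Xi=0. \tag{13}$$
The two-form $\Xi$ on $T^*\bar Q$ is semibasic and linear in $p$:
$$\Xi_p(Y_1,Y_2)=\langle p,C(y_1,y_2)\rangle .$$
The tensor $C:\Lambda^2T\bar Q\to T\bar Q$ does not depend on $V$. Up to sign it is the gyroscopic tensor of García-Naranjo and Marrero [18]. Following them, call the system *$\phi$-simple* if
$$C(y_1,y_2)=d\phi(y_1)\,y_2-d\phi(y_2)\,y_1$$
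for some function $\phi$. By [18, Theorem 3.21], this says that the reduced two-form is conformally symplectic with a factor defined on $\bar Q$. Let $\bar Q_0$ be the set of points near which the system is $\phi$-simple.

**Theorem E.** *Let $k\ge3$. For every $V$, each nonzero covector over $\bar Q_0$ lies on a smooth local solution of (13). For generic $V\in C^\infty(\bar Q)$, the domain of every local $C^1$ solution of (13) is contained in $\bar Q_0$.*

The first assertion is Chaplygin's reducing multiplier method, as in [13]. The converse is the new part.

*Proof.* Let $\theta=p_i\,dq^i$. In the $\phi$-simple case $\Xi=d\phi\wedge\theta$. The substitution $\bar\gamma=e^{-\phi}dW$ turns (13) into $\frac12e^{-2\phi}|dW|^2+V=E$. The method of characteristics solves this through any nonzero covector.

For the converse, put $\Omega=d\theta+\Xi$. This form is nondegenerate because $\Xi$ is semibasic. Define $\Gamma$ by $i_\Gamma\Omega=-d\bar H$. Its equations have the form
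$$\dot q=v=\bar g^{-1}p,\qquad \dot p=b(q,p)-dV,$$
with $b$ independent of $V$. Test 1 and (G1) apply with $\Delta$ replaced by $T\bar Q$. We take $V$ generic for the countably many tests used below, all of which depend only on $\bar g$ and $C$. We also require that $V$ is constant on no nonempty open set, which is a generic condition.

Let $\bar\gamma$ be a $C^1$ solution on an open set $O$, and put $X=\bar g^{-1}\bar\gamma$. The set $O'=\{\bar\gamma\ne0\}$ is dense in $O$, since $V=E$ where $\bar\gamma=0$.

The graph of $\bar\gamma$ is $\Omega$-Lagrangian and $\bar H$ is constant on it. So $\Gamma$ is tangent to the graph, and the linearized flow preserves its tangent spaces. Differentiate $\Omega(Y_1,Y_2)=0$ along the flow and use $\mathcal L_\Gamma\Omega=i_\Gamma d\Xi$. This gives
$$d\Xi(\Gamma,Y_1,Y_2)=0\quad\text{for all }Y_1,Y_2\text{ tangent to the graph}. \tag{14}$$

**Step 1: an algebraic identity.** Consider the test system given by an orbit with $p\neq0$ and two Jacobi fields $Y_i=(y_i,\pi_i)$, with
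$$\begin{aligned}
f=d\Xi(\Gamma,Y_1,Y_2)={}&\langle\dot p,C(y_1,y_2)\rangle+\langle\pi_1,C(y_2,v)\rangle\\
&+\langle\pi_2,C(v,y_1)\rangle+p_l\,dC^l(v,y_1,y_2).
\end{aligned}$$
Changing the Hessian of $V$ by $P$ changes the rates of $\dot p$ and $\pi_i$ by $-Pv$ and $-Py_i$. The rates of $q$, $p$ and $y_i$ are unaffected. So $\sigma(P)=-\mathcal T_P(v,y_1,y_2)$, where
$$\mathcal T_P(v,y_1,y_2)=P(v,C(y_1,y_2))+P(y_1,C(y_2,v))+P(y_2,C(v,y_1)).$$
By Lemma 1 and (14), $\mathcal T_P(X,\cdot,\cdot)=0$ on $O'$ for all $P$.

Apply (G1) to the one-forms $\mathcal T_P(\cdot,\partial_i,\partial_j)$, with $P$ running through a basis of constant symmetric matrices. We obtain $\mathcal T_P=0$ on $O'$, and by continuity on $O$.

**Step 2: the form of $C$.** Take $P=\xi\otimes\xi$ with $\xi\neq0$ and $\xi(y_1)=\xi(y_2)=0$, and choose $v$ with $\xi(v)\ne0$. Then $\mathcal T_P=0$ gives $\xi(C(y_1,y_2))=0$. Thus $C(y_1,y_2)\in\operatorname{span}(y_1,y_2)$.

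For $y\ne0$, the endomorphism induced by $C(y,\cdot)$ on $T\bar Q/\mathbb Ry$ therefore has every nonzero vector as an eigenvector. So it is multiplication by
$$\beta(y):=\frac{\operatorname{tr}C(y,\cdot)}{k-1}.$$
This formula defines a smooth one-form $\beta$ on all of $\bar Q$, independent of $V$. By antisymmetry, $C(y_1,y_2)=\beta(y_1)y_2-\beta(y_2)y_1$ on $O$.

**Step 3: $\beta$ is closed.** Over $O$ we now have $\Xi=\beta\wedge\theta$, so
$$d\Xi=d\beta\wedge\theta-\beta\wedge\Omega .$$
Since $\Omega$ vanishes on the graph, (14) becomes $i_X(d\beta\wedge\bar\gamma)=0$. On $O'$ we have $\bar\gamma(X)>0$. Hence $d\beta$ vanishes on $\ker\bar\gamma$, that is, $d\beta\wedge\bar g(X,\cdot)=0$.

Apply (G1) to the components of the linear map $v\mapsto d\beta\wedge\bar g(v,\cdot)$. We get $d\beta\wedge\xi=0$ on $O'$ for every covector $\xi$. Since $k\ge3$, this forces $d\beta=0$ on $O'$, hence on $O$. Locally $\beta=d\phi$, so $O\subset\bar Q_0$. ∎

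## 7. An obstruction without genericity, and an example

**Proposition F.** *Suppose that $m\geq1$ and that, at every point, $c_a\,d\varepsilon^a|_\Delta$ has rank greater than $2m$ for all nonzero $c\in\mathbb R^m$. Let $L$ be arbitrary. Then every full $C^2$ solution has $d\gamma=0$, and all its motions have zero reaction.*

The hypothesis holds for contact distributions in dimension at least five. In that case the closedness of $\gamma$ is the Lefschetz argument underlying Rumin's complex [19].

*Proof.* Since $d\gamma|_\Delta=0$, we can write locally $d\gamma=\beta_a\wedge\varepsilon^a$. Differentiating and restricting to $\Delta$ gives
$$(\beta_a\wedge d\varepsilon^a)|_\Delta=0 .$$

Suppose that at some point the $\beta_a|_\Delta$ span a space of dimension $s\ge1$. After a constant change of the frame $\varepsilon^a$, we may assume that at this point $\beta_1|_\Delta,\dots,\beta_s|_\Delta$ are independent and the others vanish. Wedging with $\beta_2\wedge\dots\wedge\beta_s$ gives
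$$(\beta_1\wedge\dots\wedge\beta_s\wedge d\varepsilon^1)|_\Delta=0 .$$
So $d\varepsilon^1|_\Delta$ vanishes on a subspace of codimension $s$, and its rank is at most $2s\le2m$. This contradicts the hypothesis.

Hence $d\gamma=\frac12c_{ab}\,\varepsilon^a\wedge\varepsilon^b$ with $c$ antisymmetric. Differentiate, and evaluate on two vectors of $\Delta$ and one arbitrary vector. This gives $c_{ab}\,d\varepsilon^a|_\Delta=0$ for each $b$. So $c=0$ and $d\gamma=0$.

Similarly, write $d(\mathcal E\circ\Upsilon)=\mu_a\varepsilon^a$. Differentiating gives $\mu_a\,d\varepsilon^a|_\Delta=0$, so $\mu=0$. By (1) the reaction vanishes. ∎

**Example.** On $\mathbb R^5$ take $L=\frac12|\dot q|^2$ and $\varepsilon=dz-y_1dx_1-y_2dx_2$. Here $k=4$ and $m=1$. The motions satisfy
$$\ddot q=\mu\,\varepsilon,\qquad \mu=\frac{\dot x\cdot\dot y}{1+|y|^2}.$$
By Proposition F, no motion with $\dot x\cdot\dot y\ne0$ comes from a full $C^2$ solution. Such solutions therefore miss almost every initial condition.

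Solutions with carriers of dimension $m+2=3$ can be written down explicitly. Fix constants $b\ne0$, $c$, $c'$, $\ell$ and $x_0$. Put $a=\sqrt{1+\ell^2}$ and $r=\sqrt{a^2+y_1^2}$. On
$$S=\Big\{y_2=\ell,\quad x_1=x_0+\frac cb\operatorname{arsinh}\frac{y_1}{a}\Big\}$$
define a tangent vector field $X_0$ by
$$\dot y_1=b,\quad \dot y_2=0,\quad \dot x_1=\frac cr,\quad \dot x_2=c'-\frac{c\,\ell\,y_1}{a^2r},\quad \dot z=y\cdot\dot x .$$
Differentiation gives $\ddot q=(bc/r^3)\,\varepsilon$, so its integral curves are motions.

The energy on $S$ depends only on $y_1$ and is conserved while $y_1$ varies, so it is constant. Since $\partial_z\in TS$, the carrier is transverse to $\Delta$, and $\Delta_S$ has rank two. By Theorem A, $X_0$ extends to a solution carried by $S$. Up to a simultaneous rotation of the $x$- and $y$-planes, these solutions give every motion with $\dot y\ne0$.
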